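\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Lau}{\mathcal L}
\newcommand{\K}{\mathsf K}
\newcommand{\halt}{{\rm stop}}

\title{Word problems in free lattice-ordered rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1956 Birkhoff and Pierce asked for a solution of the word problem of free lattice-ordered rings and of their commutative and real variants. We prove that no solution exists. Already for one generator, the free $\ell$-ring, the free commutative $\ell$-ring and the corresponding free real $\ell$-algebras have a complete recursively enumerable word problem. None of them is archimedean. More generally, no algorithm separates the one-variable identities valid in all $\ell$-rings from those failing in $\Z[t,t^{-1}]$ with its coefficientwise order. The identities of archimedean $\ell$-rings, of real matrices and of Banach lattice algebras are not recursively axiomatizable. The word problem of free $\ell$-rings becomes decidable if associativity is dropped, or if only homogeneous identities are considered.
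\end{abstract}

\maketitle

\section{Foreword}

A ring with a basis whose structure constants are nonnegative carries a lattice order in which products of positive elements are positive. Matrix rings, polynomial rings and group rings are of this kind, and Banach lattice algebras are their analytic counterpart. The general theory of lattice-ordered rings, or {\it $\ell$-rings}, was founded by Birkhoff and Pierce \cite{birpie}. They also singled out the much smaller class of {\it $f$-rings}, the subdirect products of totally ordered rings.

One of the unsolved problems at the end of \cite{birpie} calls for a solution of the word problem of free commutative real $\ell$-algebras, of free (commutative) $\ell$-rings, and of free $f$-rings. The conjecture attached to it, as reformulated by Henriksen and Isbell \cite{henisb}, became the Pierce--Birkhoff conjecture; see \cite{mad} for this history. To our knowledge the word problems for $\ell$-rings and $\ell$-algebras have remained open. We settle them in the negative, for every positive number of generators. The problem for $f$-rings is not treated here.

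For neighboring structures there are many positive results. The word problem is decidable for free abelian $\ell$-groups \cite{wei}, free $\ell$-groups \cite{holmcc} and free distributive $\ell$-monoids \cite{cgms}. The equational theory of modal Riesz spaces, which carry one positive operator, is decidable \cite{lucmio}. So is the universal theory of totally ordered commutative monoids \cite{dms}.

A related word problem is studied in Mundici's paper \cite{mun} on the Farey AF algebra. There the word problem of the free one-generator MV-algebra is solved in polynomial time, by bounding the size of a counterexample. Mundici then builds a quotient whose word problem is {\it G\"odel incomplete}, that is, recursively enumerable and undecidable. Integers are represented by hat functions, and the hats are assembled into an ascending sequence $g_0\leq g_1\leq\cdots$. An element vanishes in the quotient iff it lies below some multiple of some $g_n$.

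We also represent integers by the increments of an ascending sequence, and read a computation off a domination inequality. The difference is that in an $\ell$-ring the whole sequence, and the sum of all errors made along a computation, can be kept below fixed formulas. The quantifier ``some multiple of some $g_n$'' then disappears, and incompleteness passes from a quotient to the free object.

The closest negative results we know concern associative operations on Boolean algebras \cite{knss} and on distributive residuated lattices with a weak negation \cite{gjkr}. There the product distributes over an idempotent join, so a hypothesis can be used any number of times at no cost. In a ring each use adds an error, and Lemma \ref{lemma:powers} is what bounds the total. Two devices are borrowed. Writing two counters on the two sides of a state is standard for semigroups \cite{khasap}. Coding a computation by Laurent polynomials with nonnegative coefficients occurs in \cite{lohste}.

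In Theorems \ref{theorem:machine} and \ref{theorem:one} we attach to each counter machine a one-variable identity. In Theorem \ref{theorem:main} and Corollary \ref{corollary:bp} we deduce the answer to the problem of Birkhoff and Pierce. Theorem \ref{theorem:archimedean} deals with archimedean $\ell$-rings, and Theorem \ref{theorem:decidable} gives three decidable fragments.

The proofs use Minsky's theorem on counter machines \cite{min}, the recursion theorem \cite{rog}, Tarski's theorem on real closed fields \cite{tar} and, for the decidable fragments, a theorem of Marra \cite{mar}. No structure theory of $\ell$-rings is needed.

\section{Free $\ell$-rings and their word problem}

An {\it $\ell$-ring} is an associative ring, not necessarily unital, with a translation invariant lattice order such that $a,b\geq0$ implies $ab\geq0$. ``Positive'' means $\geq 0$. We write $a^+=a\vee0$ and $a^-=(-a)\vee0$. Then
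\begin{equation}\label{equation:basic}
a=a^+-a^-,\qquad a^+\wedge a^-=0,\qquad a=(a\wedge b)+(a-b)^+.
\end{equation}
Multiplication by a positive element, on either side, preserves the order. It need not preserve the lattice operations. A {\it real $\ell$-algebra} is an $\ell$-ring which is also a real algebra, with positive scalars preserving positivity. An $\ell$-ring is {\it archimedean} if $0\leq na\leq b$ for all $n=1,2,\dots$ implies $a=0$.

A {\it formula} is a term built from variables and $0$ by the operations $+,-,\cdot,\vee,\wedge$. In this language $\ell$-rings form a finitely axiomatized equational class. Variables and $0$ have {\it degree} one. The degree of a product is the sum of the degrees of its factors, and for the other operations we take the maximum.

\begin{definition}
For a class $\K$ of $\ell$-rings, let $F_n(\K)$ be the free algebra on $X_1,\dots,X_n$ in the equational class generated by $\K$. Its {\it word problem} is:

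\smallskip\noindent
$\mathsf{INSTANCE:}$ Two formulas $\phi,\psi$ in the variables $X_1,\dots,X_n$.

\smallskip\noindent
$\mathsf{QUESTION:}$ Does the identity $\phi=\psi$ hold in every member of $\K$?
\end{definition}

Passing to $\phi-\psi$, we may always take $\psi=0$.

\begin{lemma}\label{lemma:re}
The identities valid in all $\ell$-rings are recursively enumerable, and so are those valid in all real $\ell$-algebras. The same holds if commutativity, or a positive unit, or both are required. For algebras, real algebraic scalars may be allowed in the identities.
\end{lemma}

\begin{proof}
For rings this is the completeness of equational logic. Real $\ell$-algebras form an equational class with one unary operation for each scalar. The scalars in an axiom are subject only to side conditions of the forms $\nu=\lambda+\mu$, $\nu=\lambda\mu$, $\lambda=1$ and $\lambda\geq0$. A derivation involves finitely many scalars and side conditions. By Tarski's theorem, those scalars not occurring in its conclusion can be replaced by real algebraic numbers so that all side conditions remain true. Hence it is enough to enumerate derivations with real algebraic scalars.
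\end{proof}

Group rings $\Z[G]$ are ordered coefficientwise, and matrix rings entrywise. We put
$$\Lau=\Z[\Z]=\Z[t,t^{-1}].$$

\begin{lemma}\label{lemma:transfer}
An identity failing in some $\Z[\Z^k]$ fails in $\Lau$. It also fails in $M_m(\Z)$ for all large $m$.
\end{lemma}

\begin{proof}
Fix an assignment in $\Z[\Z^k]$ at which $\phi\neq0$. Let $S\subseteq\Z^k$ be the finite union of the supports of the values of all subformulas of $\phi$. Let $h\colon\Z^k\to G$ be a group homomorphism which is injective on $S$. On the elements supported in $S$, the induced ring homomorphism $h_*$ is injective and preserves $\vee$ and $\wedge$. By induction, $h_*$ commutes with the evaluation of each subformula. So $\phi=0$ fails in $\Z[G]$.

Such an $h$ exists for $G=\Z$, and hence for $G=\Z/m\Z$ with $m$ large. Finally, $\Z[\Z/m\Z]$ is the sub-$\ell$-ring of circulant matrices in $M_m(\Z)$.
\end{proof}

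\begin{definition}
A class $\K$ of $\ell$-rings is {\it rich} if every identity valid in $\K$ is valid in $\Lau$.
\end{definition}

All classes in Lemma \ref{lemma:re} are rich, because they contain $\R[t,t^{-1}]$. Banach lattice algebras form a rich class, because $\Lau\subseteq\ell^1(\Z)$. So do lattice-ordered fields, because $\Lau$ is contained in $\R((t))$ with its coefficientwise order. By Lemma \ref{lemma:transfer}, the class $\{M_m(\R)\mid m\geq1\}$ is rich.

\section{Truncated powers}

If positive elements satisfy $e+vx\leq v$, then $v$ bounds all partial sums of the series $e+ex+ex^2+\cdots$. In proving an identity we cannot assume this inequality. The next lemma replaces the elements $ex^i$ by approximations which always exist. Their {\it total} error is at most the amount by which the inequality fails.

\begin{lemma}\label{lemma:powers}
Let $e,x,v$ be positive elements of an $\ell$-ring. There are positive elements $a_0,a_1,\dots$ and $d_1,d_2,\dots$ such that
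$$a_0=e\wedge v,\qquad a_ix=a_{i+1}+d_{i+1}\quad(i\geq0),$$
and, for every $N$,
$$a_0+\dots+a_N\leq v,\qquad d_1+\dots+d_N\leq(e+vx-v)^+.$$
\end{lemma}

\begin{proof}
Define
$$s_0=0,\qquad s_{i+1}=(e+s_ix)\wedge v,\qquad u_i=(e+s_ix-v)^+.$$
The map $s\mapsto(e+sx)\wedge v$ preserves order, and $s_1\geq s_0$. Therefore
$$0=s_0\leq s_1\leq\dots\leq v,\qquad 0\leq u_0\leq u_1\leq\dots\leq(e+vx-v)^+.$$
So the elements $a_i=s_{i+1}-s_i$ and $d_{i+1}=u_{i+1}-u_i$ are positive. By \eqref{equation:basic}, $e+s_ix=s_{i+1}+u_i$. Subtracting this equation from the one for $i+1$ gives $a_ix=a_{i+1}+d_{i+1}$. The two sums in the statement telescope to $s_{N+1}$ and $u_N-u_0$, which satisfy the required bounds.
\end{proof}

\section{The formula of a counter machine}

A {\it machine} $M$ has a finite set of states, including an initial state $q_0$ and a different state $\halt$. A {\it configuration} is a triple $(q,i,j)$, where $q$ is a state and $i,j\geq0$ are integers. Each state $q\neq\halt$ carries exactly one instruction, of one of the following forms:
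$$
\begin{array}{ll}
{\rm inc}_1(p): & (q,i,j)\to(p,i+1,j);\\
{\rm dec}_1(p,p'): & (q,0,j)\to(p,0,j),\quad (q,i+1,j)\to(p',i,j);\\
{\rm inc}_2(p): & (q,i,j)\to(p,i,j+1);\\
{\rm dec}_2(p,p'): & (q,i,0)\to(p,i,0),\quad (q,i,j+1)\to(p',i,j).
\end{array}
$$
The {\it run} of $M$ is the sequence $c_0\to c_1\to\cdots$ starting at $c_0=(q_0,0,0)$. We say that $M$ {\it halts} if the run reaches the state $\halt$, and {\it cycles} if some configuration occurs twice. Otherwise $M$ {\it diverges}. Exactly one of the three cases occurs.

Take variables $e,x,v,f,y,w$, and a variable $z_q$ for each state $q\neq\halt$. Let $z_\halt$ be the formula $0$. Abbreviate
$$a_0=e\wedge v,\quad r=(e+vx-v)^+,\qquad b_0=f\wedge w,\quad r'=(f+yw-w)^+.$$
For $q\neq\halt$ define the formula $\epsilon_q$ according to the instruction of $q$:
\begin{equation}\label{equation:errors}
\begin{array}{ll}
{\rm inc}_1(p): & \epsilon_q=v(z_q-xz_p)^+w+rz_pw;\\[2pt]
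{\rm dec}_1(p,p'): & \epsilon_q=a_0(z_q-z_p)^+w+v(xz_q-z_{p'})^+w;\\[2pt]
{\rm inc}_2(p): & \epsilon_q=v(z_q-z_py)^+w+vz_pr';\\[2pt]
{\rm dec}_2(p,p'): & \epsilon_q=v(z_q-z_p)^+b_0+v(z_qy-z_{p'})^+w.
\end{array}
\end{equation}
Finally, let
$$\delta_M=\Bigl(a_0z_{q_0}b_0-\sum_{q\neq\halt}\epsilon_q\Bigr)^+,
\qquad \beta_M=v\Bigl(\sum_q z_q\Bigr)w.$$
The formula $\delta_M$ has degree four.

\begin{theorem}\label{theorem:machine}
Let $M$ be a machine.
\begin{itemize}
\item[(i)] If $M$ halts, then $\delta_M=0$ for all positive values of the variables in every $\ell$-ring.
\item[(ii)] If $M$ diverges, then $0\leq n\delta_M\leq\beta_M$ for all $n\geq 1$ and all positive values of the variables in every $\ell$-ring.
\item[(iii)] If $M$ cycles, then $\delta_M\neq0$ for some positive values of the variables in $\Z[\Z^2]$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)--(ii) Give the variables positive values in an $\ell$-ring $A$. Let $a_i,d_i$ be as in Lemma \ref{lemma:powers}. The same lemma, applied to $f,y,w$ in the opposite $\ell$-ring of $A$, gives positive elements $b_j,d'_j$ with $b_0=f\wedge w$ and
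$$yb_j=b_{j+1}+d'_{j+1},\qquad b_0+\dots+b_N\leq w,\qquad d'_1+\dots+d'_N\leq r'.$$
To each configuration $c=(q,i,j)$ attach the positive element
$$[c]=a_iz_qb_j.$$
For $u\geq0$ and a finite set $I$ of pairs $(i,j)$ we have
\begin{equation}\label{equation:square}
\sum_{(i,j)\in I}a_iub_j\leq vuw,\qquad
\sum_{(i,j)\in I}d_{i+1}ub_j\leq ruw,\qquad
\sum_{(0,j)\in I}a_0ub_j\leq a_0uw.
\end{equation}
Indeed, all summands are positive. So we may enlarge $I$ to a square $\{0,\dots,N\}^2$, over which the sums factor.

\medskip\noindent
{\it Claim:} If $c_0,\dots,c_n$ is an initial part of the run without repetitions, then $\delta_M\leq[c_n]$.

\smallskip
Fix $q\neq\halt$, and consider the steps $c_l\to c_{l+1}$ with $l<n$ such that $c_l$ has state $q$. They start from pairwise distinct pairs of counter values. We show that the sum of $[c_l]-[c_{l+1}]$ over these steps is at most $\epsilon_q$.

\smallskip\noindent
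{\it Case 1.} The instruction of $q$ is ${\rm inc}_1(p)$.

Since $a_{i+1}=a_ix-d_{i+1}$, the step from $(q,i,j)$ contributes
\begin{align*}
a_iz_qb_j-a_{i+1}z_pb_j&=a_i(z_q-xz_p)b_j+d_{i+1}z_pb_j\\
&\leq a_i(z_q-xz_p)^+b_j+d_{i+1}z_pb_j.
\end{align*}
By \eqref{equation:square} these bounds add up to at most $\epsilon_q$.

\smallskip\noindent
{\it Case 2.} The instruction of $q$ is ${\rm dec}_1(p,p')$.

The step from $(q,0,j)$ contributes at most $a_0(z_q-z_p)^+b_j$. Since $a_{i+1}\leq a_ix$, the step from $(q,i+1,j)$ contributes
$$a_{i+1}z_qb_j-a_iz_{p'}b_j\leq a_i(xz_q-z_{p'})b_j\leq a_i(xz_q-z_{p'})^+b_j.$$
By \eqref{equation:square} the steps of the first kind add up to at most the first summand of $\epsilon_q$. Those of the second kind add up to at most the second summand.

\smallskip
The instructions ${\rm inc}_2$ and ${\rm dec}_2$ become Cases 1 and 2 on exchanging the counters and passing to the opposite $\ell$-ring. Summing over all states,
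$$a_0z_{q_0}b_0-[c_n]=\sum_{l<n}\bigl([c_l]-[c_{l+1}]\bigr)\leq\sum_{q\neq\halt}\epsilon_q.$$
As $[c_n]\geq0$, the claim follows.

\medskip
If $M$ halts at $c_n$, the run has no repetitions and $[c_n]=0$. This proves (i). If $M$ diverges, the claim applies to every $n$. The configurations being distinct, \eqref{equation:square} yields
$$n\delta_M\leq[c_0]+\dots+[c_{n-1}]\leq\beta_M,$$
which proves (ii).

\medskip
(iii) Let $C$ be the set of configurations in the run. It is finite, it is closed under the steps of $M$, and it avoids the state $\halt$. Let $N$ bound all counter values in $C$. In $\Z[\Z^2]=\Z[\xi^{\pm1},\eta^{\pm1}]$ put
$$e=f=1,\quad x=\xi,\quad y=\eta,\quad v=\sum_{i=0}^N\xi^i,\quad w=\sum_{j=0}^N\eta^j,\quad
z_q=\sum_{(q,i,j)\in C}\xi^{-i}\eta^{-j}.$$
This agrees with $z_\halt=0$. We have $a_0=b_0=1$, $r=\xi^{N+1}$ and $r'=\eta^{N+1}$. The constant coefficient of $a_0z_{q_0}b_0$ is $1$. We check that the constant coefficient of each $\epsilon_q$ is $0$.

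Suppose $q$ carries ${\rm inc}_1(p)$. Since $(q,i,j)\in C$ implies $(p,i+1,j)\in C$, we have $z_q\leq xz_p$. So the first summand of $\epsilon_q$ vanishes. Every monomial of $rz_pw$ has $\xi$-exponent at least $1$.

Suppose $q$ carries ${\rm dec}_1(p,p')$. Each monomial of $z_q$ with $i=0$ occurs in $z_p$. Hence every monomial of $(z_q-z_p)^+$ has $\xi$-exponent at most $-1$. The same is true after multiplication by $a_0=1$ and by $w$. Next, each monomial $\xi^{1-i}\eta^{-j}$ of $xz_q$ with $i\geq1$ occurs in $z_{p'}$. Hence every monomial of $(xz_q-z_{p'})^+$ has $\xi$-exponent $1$. After multiplication by $v$ and $w$ the $\xi$-exponents are at least $1$.

The other two instructions are symmetric. Thus $\delta_M$ has constant coefficient $1$.
\end{proof}

\section{Reduction to one generator}

For $1\leq i\leq k$ define the one-variable formula
$$\tau_{k,i}(X)=X^+\wedge\bigl(X^+(X^-)^{k+i}\bigr).$$
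Its values in any $\ell$-ring are positive.

\begin{lemma}\label{lemma:one}
For all positive $p_1,\dots,p_k\in\Z[\Z^2]$ there is an element $u$ of $\Z[\Z^3]=\Z[\Z^2][g,g^{-1}]$ such that $\tau_{k,i}(u)=p_i$ for $i=1,\dots,k$.
\end{lemma}

\begin{proof}
Let $P=p_1+\dots+p_k$ and
$$u=-g^{-1}+P+\sum_{j=1}^kp_jg^{k+j}.$$
Then $u^-=g^{-1}$ and $u^+=P+\sum_jp_jg^{k+j}$, whence
$$u^+(u^-)^{k+i}=Pg^{-k-i}+\sum_{j=1}^kp_jg^{j-i}.$$
All exponents of $g$ on the right are less than $k$. The only one that can also occur in $u^+$ is $0$. Therefore $\tau_{k,i}(u)=P\wedge p_i=p_i$.
\end{proof}

\begin{theorem}\label{theorem:one}
From a machine $M$ one can compute one-variable formulas $\sigma_M$ and $\rho_M$ with the following properties.
\begin{itemize}
\item[(i)] If $M$ halts, then $\sigma_M=0$ holds in every $\ell$-ring.
\item[(ii)] If $M$ diverges, then $0\leq n\sigma_M\leq\rho_M$ holds in every $\ell$-ring, for all $n\geq1$.
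\item[(iii)] If $M$ cycles, then $\sigma_M=0$ fails in $\Lau$.
\end{itemize}
\end{theorem}

\begin{proof}
List the variables $e,x,v,f,y,w,z_q$ as $X_1,\dots,X_k$. Obtain $\sigma_M$ and $\rho_M$ from $\delta_M$ and $\beta_M$ by substituting $\tau_{k,i}(X)$ for $X_i$. Since the substituted formulas take positive values, (i) and (ii) follow from Theorem \ref{theorem:machine}. If $M$ cycles, Theorem \ref{theorem:machine}(iii) and Lemma \ref{lemma:one} show that $\sigma_M=0$ fails in $\Z[\Z^3]$. By Lemma \ref{lemma:transfer} it fails in $\Lau$.
\end{proof}

\section{Free $\ell$-rings have G\"odel incomplete word problems}

Consider Turing machines which, started on the blank tape, answer {\it yes}, answer {\it no}, or run forever. We use Minsky's simulation theorem \cite[Chapter 14]{min} in the following form.

\begin{lemma}\label{lemma:minsky}
From such a Turing machine $T$ one can compute a machine $M(T)$ which halts if $T$ answers yes, cycles if $T$ answers no, and diverges if $T$ runs forever.
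\end{lemma}

\begin{proof}
First make $T$ count its own steps, so that it never repeats a configuration. Then simulate it with two counters. If $T$ runs forever, the simulation visits infinitely many configurations. Send the answer yes to $\halt$. Send the answer no to a new state $q$ with instruction ${\rm dec}_1(q,q)$.
\end{proof}

\begin{theorem}\label{theorem:main}
Let $\K$ be a rich class of $\ell$-rings, and $n\geq1$.
\begin{itemize}
\item[(a)] The word problem of $F_n(\K)$ is undecidable.
\item[(b)] If it is recursively enumerable, then it is many-one complete among recursively enumerable sets, and $F_n(\K)$ is not archimedean.
\item[(c)] Validity in $\K$ is undecidable for identities of degree four, in an unrestricted number of variables.
\end{itemize}
Moreover, no decidable set contains all one-variable identities valid in all $\ell$-rings and omits all those failing in $\Lau$.
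\end{theorem}

\begin{proof}
We begin with the usual argument for effectively inseparable sets.

\medskip\noindent
{\it Claim:} Let $W$ be a recursively enumerable set of machines, containing every halting machine and no cycling machine. Then $W$ is many-one complete, and some diverging machine is not in $W$.

\smallskip
Let $E$ be a recursively enumerable set of integers. By the recursion theorem with parameters, from $m$ we can compute a Turing machine $T_m$ acting as follows. It enumerates $E$ and $W$ in parallel. It answers yes on finding $m\in E$, and no on finding $M(T_m)\in W$, whichever comes first.

The answer no is impossible, for it would put a cycling machine in $W$. So if $m\in E$, then $T_m$ answers yes and $M(T_m)\in W$. If $m\notin E$, then $T_m$ runs forever, so that $M(T_m)$ diverges and is not in $W$. Thus $m\mapsto M(T_m)$ reduces $E$ to $W$. Taking $E=\emptyset$ gives the second assertion of the claim.

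\medskip
Now let $W$ be the set of machines $M$ such that $\sigma_M=0$ holds in $\K$. By Theorem \ref{theorem:one} and richness, $W$ contains every halting machine and no cycling machine. Suppose the word problem of $F_n(\K)$ is recursively enumerable. Then so is $W$. By the claim $W$ is complete, and hence so is the word problem. For a diverging $M\notin W$, the element $\sigma_M(X_1)$ of $F_n(\K)$ is positive and nonzero. All its multiples lie below $\rho_M(X_1)$. This proves (b), and (a) follows.

For (c), use in place of $\sigma_M$ the formula $\delta_M$ with each variable replaced by its positive part. For the last statement, a decidable separating set would give a decidable set $W$ satisfying the hypothesis of the claim, which is impossible.
\end{proof}

Together with Lemma \ref{lemma:re}, the theorem answers the question of Birkhoff and Pierce.

\begin{corollary}\label{corollary:bp}
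For each $n\geq1$, the following free algebras on $n$ generators have a complete recursively enumerable, hence undecidable, word problem:
\begin{itemize}
\item[(i)] the free $\ell$-ring and the free commutative $\ell$-ring;
\item[(ii)] the free real $\ell$-algebra and the free commutative real $\ell$-algebra, the input formulas having integer, rational or real algebraic scalars.
\end{itemize}
None of these algebras is archimedean. The same statements hold for their versions with a positive unit. \hfill$\Box$
\end{corollary}

\begin{remark}
In particular, these free algebras are not lattices of real-valued functions under pointwise addition and order, whatever multiplication one puts on the functions. Nor do they admit a lattice norm. Free Banach lattice algebras are obtained from free real $\ell$-algebras by dividing out the kernel of a seminorm and completing \cite{dej}. Corollary \ref{corollary:bp} shows that this kernel is nonzero already for one generator.
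\end{remark}

\section{The word problem of archimedean $\ell$-rings}

If infinitesimals are excluded, even recursive enumerability is lost.

\begin{theorem}\label{theorem:archimedean}
Let $\K$ be a rich class of archimedean $\ell$-rings. The complement of every recursively enumerable set is many-one reducible to the word problem of $F_1(\K)$. Hence the identities of $\K$ have no recursively enumerable axiomatization.
\end{theorem}

\begin{proof}
If $M$ halts or diverges, then $\sigma_M=0$ holds in every archimedean $\ell$-ring, by Theorem \ref{theorem:one}(i)--(ii). If $M$ cycles, the identity fails in $\Lau$, and hence in $\K$. Given a recursively enumerable set $E$, let $T_m$ answer no on finding $m\in E$, and run forever otherwise. Then $\sigma_{M(T_m)}=0$ holds in $\K$ iff $m\notin E$. The last statement follows because the consequences of a recursively enumerable set of axioms are recursively enumerable.
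\end{proof}

The theorem applies to the class of all archimedean $\ell$-rings and to the class of all Banach lattice algebras, with or without commutativity. It also applies to the single algebra $\ell^1(\Z)$.

\begin{corollary}\label{corollary:matrices}
The one-variable identities of $\Lau$ form a $\Pi^0_1$-complete set. So do the one-variable identities valid in $M_m(\R)$ for all $m$. When such an identity fails for real matrices, the least size of a counterexample has no computable bound in terms of the identity.
\end{corollary}

\begin{proof}
Counterexamples in $\Lau$ can be enumerated. By continuity, an identity failing at a real matrix fails at a rational one, and these can be enumerated too. Hardness is Theorem \ref{theorem:archimedean}. For fixed $m$, validity in $M_m(\R)$ is decidable by Tarski's theorem, uniformly in $m$. A computable bound would therefore decide validity for all $m$.
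\end{proof}

This should be compared with the linear bound on the denominator of a counterexample for one-variable MV-identities in \cite[\S5]{mun}.

\section{Decidable fragments of the word problem}

A formula is {\it homogeneous} if in each of its sums, differences, joins and meets the two arguments have the same degree. A {\it nonassociative $\ell$-ring} is defined like an $\ell$-ring, without the associative law for products. We call it {\it simplicial} if its ordered group is $\Z^m$ with the coordinatewise order, for some $m$.

Marra \cite{mar} proved that every abelian $\ell$-group is {\it ultrasimplicial}. This means that every finite set of positive elements lies in the additive monoid generated by a finite, $\Z$-linearly independent set of positive elements.

\begin{theorem}\label{theorem:decidable}
It is decidable whether $\phi=0$ holds
\begin{itemize}
\item[(a)] in all nonassociative $\ell$-rings, for arbitrary $\phi$;
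\item[(b)] in all $\ell$-rings, for $\phi$ of degree at most two;
\item[(c)] in all $\ell$-rings, for homogeneous $\phi$.
\end{itemize}
In each case an identity that fails has a simplicial counterexample in the same class. The same holds under the commutative law.
\end{theorem}

\begin{proof}
Valid identities can be enumerated. So can simplicial counterexamples: their products are given by nonnegative integer structure constants, on which associativity and commutativity can be tested. As in McKinsey \cite{mck}, it thus suffices to produce simplicial counterexamples.

Suppose $\phi\neq0$ at an assignment in $A$. Let $U$ consist of $0$ and the values of the subformulas of $\phi$. Let $P=\{(a-b)^+\mid a,b\in U\}$. By Marra's theorem, choose inductively finite independent sets $H_1,H_2,\dots$ of positive elements such that the monoid generated by $H_k$ contains
$$P\cup\{hh'\mid h\in H_i,\ h'\in H_j,\ i,j<k\}.$$
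Let $B_k\subseteq A$ be the group generated by $H_k$, ordered coordinatewise with respect to $H_k$. Then $U\subseteq B_k$. For $i,j<k$, the product of $A$ gives a biadditive map $B_i\times B_j\to B_k$ which is positive for these orders.

\medskip\noindent
{\it Claim:} For $a,b\in U$, the join and meet of $a,b$ in $B_k$ are the same as in $A$.

\smallskip
Both $(a-b)^+$ and $(b-a)^+$, computed in $A$, are sums of elements of $H_k$. Their meet in $A$ is $0$, so no element of $H_k$ occurs in both sums. Hence they are also the positive and negative parts of $a-b$ in $B_k$. The claim follows from $a\vee b=b+(a-b)^+$ and $a\wedge b=a-(a-b)^+$.

\medskip
(a) Let $d$ exceed by one the nesting depth of products in $\phi$. On the simplicial group $B=B_1\oplus\dots\oplus B_d$ define
$$(uu')_1=0,\qquad (uu')_k=u_{k-1}u'_{k-1}\quad(2\leq k\leq d).$$
Then $B$ is a nonassociative $\ell$-ring. To a variable with value $a$ in $A$ assign $(a,\dots,a)$. By induction and the claim, if a subformula has nesting depth $l$, then every coordinate $k>l$ of its value in $B$ equals its value in $A$. So the last coordinate of $\phi$ is nonzero.

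\smallskip
(b) Here the construction in (a) has $d\leq2$. All triple products in $B$ vanish, so $B$ is associative.

\smallskip
(c) Let $d$ be the degree of $\phi$, and again $B=B_1\oplus\dots\oplus B_d$. Multiply the summands $B_i$ and $B_j$ into $B_{i+j}$ as in $A$ when $i+j\leq d$, and let their product be zero otherwise. This makes $B$ a subring of $A[T]$ truncated above degree $d$, so $B$ is an associative $\ell$-ring. Place the value of each variable in $B_1$. By induction and the claim, a subformula of degree $k$ takes its old value, placed in $B_k$. So $\phi\neq0$ in $B$.

In all three constructions $B$ is commutative whenever $A$ is.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem \ref{theorem:machine} uses associativity to pass a factor $x$ from a counter to a state. It compares formulas of different degrees, as in $e+vx-v$, to let one variable bound arbitrarily many counter values. By Theorem \ref{theorem:decidable}, neither feature can be dispensed with. Theorems \ref{theorem:main}(c) and \ref{theorem:decidable}(b) leave one degree undecided.

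\begin{problem}
Is validity in all $\ell$-rings decidable for identities of degree three?
\end{problem}

The $\ell$-ring $\Lau$ is not an $f$-ring, since $1\wedge t=0$ while $1\cdot t\neq0$. So our results do not apply to $f$-rings. The identities of totally ordered fields are decidable by Tarski's theorem, but not all of them hold in commutative $f$-rings \cite{henisb}. We do not settle the following part of the question in \cite{birpie}.

\begin{problem}
Is the word problem of free commutative $f$-rings decidable?
\end{problem}

\end{document}
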